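\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RB}{\textsc{Gen-RBSC-lines}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\coNP}{\textup{co-NP}}
\newcommand{\NPpoly}{\textup{NP/poly}}

\title{A Short Proof of the Dichotomy for\\ \textsc{Red Blue Set Cover} with Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \RB\ we are given $r$ red points, $b$ blue points and $\ell$ lines in the plane, and we look for at most $k_\ell$ of the lines that cover every blue point and no more than $k_r$ red points. For each combination of these five parameters, Ashok, Kolay and Saurabh determined whether the problem is fixed-parameter tractable and whether it has a polynomial kernel. We give a simpler proof of this entire classification. The algorithm for $k_\ell+k_r$ becomes a single recurrence. All three lower bounds come from one drawing of a graph, with a line for each vertex and a point for each edge. The only outside results we use are the hardness of \VC\ and \MCC, and the theorem of Fortnow and Santhanam.
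\end{abstract}

\section{Introduction}

\textsc{Set Cover} asks for a few members of a set family whose union is the whole universe. In its red-blue variant, due to Carr et al.~\cite{CDKM}, only the blue elements have to be covered, and each red element that gets covered has a cost. Ashok, Kolay and Saurabh~\cite{AKS} combined the two objectives and classified the resulting problem for points and lines in the plane. This paper gives a new proof of their main theorem.

\subsection{Problem, Context and Framework}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Generalized Red Blue Set Cover with lines} (\RB)\\
\textbf{Input:} A planar point set $U=R\uplus B$ with $|R|=r$ red and $|B|=b$ blue points; a family $\F$ of $\ell$ sets, each consisting of all points of $U$ on some straight line; integers $k_\ell,k_r\ge 0$.\\
\textbf{Question:} Can one choose at most $k_\ell$ members of $\F$ whose union contains $B$ and has at most $k_r$ points of $R$?
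\end{minipage}}

\medskip\noindent
\textbf{Parameterized complexity.} Coordinates are rational, and $N$ denotes the bit length of the input. Parameterizing by a set of parameters means parameterizing by their sum $\tau$. The problem is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $f(\tau)N^{\Oh(1)}$ for a computable $f$. A \emph{polynomial kernel} is a polynomial-time algorithm that returns an equivalent instance of the same problem whose bit length is polynomial in $\tau$. See~\cite{book} for background.

Covering points by lines is itself FPT in the number of lines, as shown by Langerman and Morin~\cite{LM}, and Kratsch, Philip and Ray~\cite{KPR} proved its quadratic kernel essentially tight. Work on the red-blue problem after~\cite{AKS} has treated other objects, such as axis-parallel hyperplanes~\cite{AA} and segments and rectangles~\cite{MNP}. We know of no earlier proof of the theorem below other than the one in~\cite{AKS}.

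\subsection{Our Contribution}

Let $\Gamma=\{\ell,r,b,k_\ell,k_r\}$. For a collection of subsets of $\Gamma$, its $\mathsf{DownClosure}$ consists of all subsets of its members, and its $\mathsf{UpClosure}$ consists of all their supersets within $\Gamma$. We prove the following.

\begin{theorem}[Ashok, Kolay and Saurabh~{\cite[Theorem 1.1]{AKS}}]\label{thm:main}
Parameterize \RB\ by $\Gamma'\subseteq\Gamma$.
\begin{enumerate}
\item The problem is FPT if and only if $\Gamma'\notin\mathsf{DownClosure}(\{\{k_\ell,b\},\{r,k_r\}\})$.
\item It has a polynomial kernel if and only if $\Gamma'\in\mathsf{UpClosure}(\{\{\ell\},\{k_\ell,r\},\{b,r\}\})$.
\end{enumerate}
The ``if'' directions are unconditional. The ``only if'' directions assume $\textup{FPT}\ne\textup{W[1]}$ and $\coNP\not\subseteq\NPpoly$, respectively.
\end{theorem}

The statement in~\cite{AKS} has $\{r\}$ in place of $\{r,k_r\}$, under the standing convention $k_r\le r$. The form above is the intended one, since Section~3 of that paper proves hardness for $k_r$ as well.

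\subsection{Our methods and a comparison with the earlier proof}

\textbf{The algorithm.} The main technical step in~\cite{AKS} is the algorithm for $k_\ell+k_r$. It first guesses the solution lines that have two or more blue points. To describe the connected components of the remaining solution, it then enumerates a partition of the blue points, an ordering of each part and a division of the red budget. Finally it searches for a solution that conforms to this description.

We keep the two insights behind that algorithm: a blue and a red point determine a line, and parts of a solution that share no red point can be found independently. All the guessing is replaced by one move. The algorithm remembers the red points it has paid for, and it is allowed to \emph{forget} them. Either the rest of the solution passes through a remembered point, and then there are few candidates for the next line, or it does not, and then forgetting costs nothing. This is Lemma~\ref{lem:rec}.

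\medskip\noindent
\textbf{The lower bounds.} The three lower bounds in~\cite{AKS} are separate reductions. They rest on the NP-hardness of \textsc{Point Line Cover}, the W[1]-hardness of \MCC\ on regular graphs, and the kernel lower bound of Dom, Lokshtanov and Saurabh~\cite{DLS} for \textsc{Set Cover}. We need none of these three results.

We draw a graph with its vertices as lines and its edges as crossing points. With blue crossings, the drawing encodes \VC. With red crossings, it encodes \MCC. The second reduction counts shared red points as in~\cite{AKS}, but it has one line per vertex instead of two, so no consistency argument is needed. Its parameters depend only on the clique size and the maximum degree. Applied to a disjoint union of graphs, it therefore gives the kernel lower bound too.

\medskip\noindent
\textbf{The kernels.} Here the ideas are those of~\cite{AKS,LM}, and we only shorten the arguments. One reduction rule replaces three, and the kernel for $\ell$ needs no rule at all.

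\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and call the members of $\F$ \emph{lines}. In an inclusion-minimal solution every line has a blue point of its own. Hence lowering the budgets until
\begin{equation}\label{eq:cap}
k_\ell\le\min\{\ell,b\}\qquad\text{and}\qquad k_r\le r
\end{equation}
does not change the answer. Each of our algorithms does this first.

Our algorithms use no coordinates. They accept any \emph{linear instance}, in which $U$ is an abstract set and any two distinct members of $\F$ share at most one element. Geometric instances are linear.

\begin{observation}\label{obs}
The following hold in a linear instance.
\begin{enumerate}
\item[(a)] For $S\subseteq U$, there are at most $|S|^2$ distinct nonempty sets $L\cap S$ with $L\in\F$.
\item[(b)] For $X\subseteq B$ and $Y\subseteq R$, at most $|X||Y|$ lines meet both $X$ and $Y$.
\end{enumerate}
\end{observation}

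\begin{proof}
Two points lie on at most one common line. This gives (b), and it gives the bound $|S|+\binom{|S|}{2}\le|S|^2$ in (a).
\end{proof}

\noindent
\textbf{Sources of hardness.} \VC\ asks whether some set of at most $k$ vertices of a graph meets every edge. In \MCC\ we are given a graph $G$ and a proper coloring $c$ of $V(G)$ onto $[k]$, and we ask for a clique with one vertex of each color.

\begin{proposition}[{\cite{Karp}; \cite[Theorem 13.7]{book}}]\label{prop:hard}
\VC\ and \MCC\ are NP-hard, and \MCC\ is W[1]-hard parameterized by $k$.
\end{proposition}

\begin{proposition}[Fortnow and Santhanam~\cite{FS}]\label{prop:FS}
Let $A$ be any language. Suppose that a polynomial-time algorithm maps every list of Boolean formulas, each of length at most $s$, to a string of length $s^{\Oh(1)}$ that lies in $A$ exactly when some formula in the list is satisfiable. Then $\coNP\subseteq\NPpoly$.
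\end{proposition}

\noindent
\textbf{Drawing a graph.} The next lemma is the common basis of the lower bounds. Its proof is the usual greedy way of reaching general position; compare~\cite{KPR}.

\begin{lemma}\label{lem:draw}
Let $G$ be a graph on $[n]$ with a proper coloring $c\colon[n]\to[n]$. In polynomial time we can compute a straight line $L_v\colon y=m_vx+c(v)$ for each vertex $v$, with distinct slopes $m_v\in[n^2]$, and a point $q_e$ off the $y$-axis for each edge $e$, such that
\[
q_e\in L_v\iff v\in e.
\]
\end{lemma}

\begin{proof}
Choose $m_1,\dots,m_n$ in turn, so that $L_v$ has a new slope and misses every point off the $y$-axis at which two earlier lines cross. Each earlier line and each such point rules out one value of $m_v$. That is at most $(v-1)+\binom{v-1}{2}<n^2$ values, so a choice exists. In the end no point off the $y$-axis lies on three of the lines. For an edge $e=uv$, let $q_e$ be the crossing point of $L_u$ and $L_v$. It is off the $y$-axis because $c(u)\ne c(v)$, so it lies on no third line.
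\end{proof}

The equivalence in the lemma shows that different edges get different points. In both reductions below, $\F$ is $\{L_v\cap U: v\in[n]\}$. Each of these sets will have at least two points, so they are distinct maximal collinear subsets of $U$.

\section{Parameterizing by $k_r$ and $r$}

We first color the crossings blue. This is the idea of the reduction in~\cite{KPR}, which is easier to carry out here because the available lines are part of the input.

\begin{theorem}\label{thm:np}
\RB\ is NP-hard even when $r=k_r=0$.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of \VC. We may assume that all degrees are at least two, since an isolated vertex can be discarded and the neighbor of a leaf can be put in the cover. Apply Lemma~\ref{lem:draw} with $c(v)=v$. Take $B=\{q_e:e\in E(G)\}$, $R=\emptyset$, $k_\ell=k$ and $k_r=0$. The lines $L_v$ with $v\in S$ cover $B$ exactly when $S$ is a vertex cover.
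\end{proof}

If positive budgets are required, add a red point at the origin, which lies on no $L_v$, and set $k_r=1$.

\section{Parameterizing by $\ell$}

As in~\cite{AKS}, we replace points that behave alike by their number, and then return to \RB\ through NP-hardness.

\begin{theorem}\label{thm:ell}
A linear instance can be solved in time $2^\ell N^{\Oh(1)}$. It can also be turned, in polynomial time, into an equivalent instance of \RB\ whose bit length is polynomial in $\ell$.
\end{theorem}

\begin{proof}
For the first claim, try all subfamilies. If $|U|\ge2^\ell$, this takes polynomial time, and we output a fixed instance with the right answer. So assume $|U|<2^\ell$.

The \emph{type} of a point is the set of lines that contain it. Two lines share at most one point, so at most $1+\ell+\binom{\ell}{2}$ types occur. Form a table that lists the two budgets and each occurring type $T$, together with its numbers $r_T$ and $b_T$ of red and blue points. Each entry takes $\Oh(\ell)$ bits, so the table takes $\Oh(\ell^3)$ bits. A subfamily $\F'$ is a solution exactly when
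\[
|\F'|\le k_\ell,\qquad T\cap\F'\ne\emptyset\ \text{ whenever } b_T>0,\qquad \sum_{T:\,T\cap\F'\ne\emptyset}r_T\le k_r .
\]
Deciding whether an arbitrary table admits such an $\F'$ is a problem in NP. By Theorem~\ref{thm:np} it has a polynomial-time many-one reduction to \RB. We apply that reduction to our table.
\end{proof}

\section{Parameterizing by $k_\ell$, $b$ and $k_\ell+b$}

We now color the crossings red. The bound on $k_r$ in the next lemma will be used in Section~\ref{sec:nokernel}.

\begin{lemma}\label{lem:clique}
An instance $(G,c,k)$ of \MCC\ with maximum degree $\Delta$ can be turned, in polynomial time, into an equivalent instance of \RB\ with $b=k_\ell=k$ and $k_r\le(\Delta+k)k$.
\end{lemma}

\begin{proof}
Draw $(G,c)$ by Lemma~\ref{lem:draw} and put $d=\Delta+k$. The blue points are $(0,1),\dots,(0,k)$. Color every $q_e$ red. On each $L_v$ place $d-\deg(v)$ further red points that lie on no other line. Their $x$-coordinates can be taken from $[n+d]$, since the other lines cross $L_v$ in fewer than $n$ points. Now every line has exactly $d$ red points. Set
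\[
k_\ell=k\qquad\text{and}\qquad k_r=dk-\binom k2 .
\]

The only blue point on $L_v$ is $(0,c(v))$. So the covers of $B$ by at most $k$ lines are the families $\{L_v:v\in S\}$ in which $S$ has exactly one vertex of each color. In such a family, the points $q_e$ with $e\subseteq S$ are covered twice, and every other red point is covered at most once. The family therefore covers $dk-|E(G[S])|$ red points. This is at most $k_r$ exactly when $S$ is a clique.
\end{proof}

Together with Proposition~\ref{prop:hard}, the lemma gives the second lower bound.

\begin{theorem}\label{thm:w1}
\RB\ is W[1]-hard parameterized by $k_\ell+b$.
\end{theorem}

\section{Parameterizing by $k_\ell+k_r$ and $b+k_r$}

We begin with our only reduction rule, a form of the rule of Langerman and Morin~\cite{LM}.

\begin{lemma}\label{lem:blue}
Given a linear instance, we can in polynomial time either correctly answer \textsc{No} or find an equivalent linear instance with the same red points, the same budgets, and $b\le k_\ell(k_\ell+1)$.
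\end{lemma}

\begin{proof}
Start with $B'=B$. While some line $L$ has at least $k_\ell+2$ points of $B'$, remove one of them from $B'$. After the removal $L$ still has more than $k_\ell$ points of $B'$, and every other line contains at most one of these. So every cover of the new $B'$ by at most $k_\ell$ lines uses $L$, and hence covers the removed point too.

Thus at most $k_\ell$ lines cover the final $B'$ if and only if they cover $B$. Each line has at most $k_\ell+1$ points of $B'$, so the answer is \textsc{No} if $|B'|>k_\ell(k_\ell+1)$. Otherwise restrict the instance to $R\cup B'$, keeping one copy of any sets that become equal.
\end{proof}

The algorithm picks lines one at a time. In the following definition, $X$ holds the blue points still to be covered, $Y$ holds the red points that we remember having paid for, and $i$ and $j$ are the remaining budgets.

\begin{definition}
A \emph{state} is a tuple $\sigma=(X,Y,i,j)$ with $X\subseteq B$, $Y\subseteq R$, and integers $0\le i\le k_\ell$ and $0\le j\le k_r-|Y|$. A \emph{witness} for $\sigma$ is a family of at most $i$ lines that covers $X$ and covers at most $j$ points of $R\setminus Y$. For a line $L$, put
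\[
\sigma_L=\bigl(X\setminus L,\ \ Y\cup(L\cap R),\ \ i-1,\ \ j-|(L\cap R)\setminus Y|\bigr).
\]
The \emph{successors} of $\sigma$ are those of the following tuples that are states:
\begin{itemize}
\item if $Y=\emptyset$, the tuples $\sigma_L$ for all lines $L$;
\item if $Y\ne\emptyset$, the tuples $\sigma_L$ for the lines $L$ that meet both $X$ and $Y$, and the tuple $(X,\emptyset,i,j)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rec}
A state $\sigma=(X,Y,i,j)$ with $X\ne\emptyset$ has a witness if and only if one of its successors has a witness.
\end{lemma}

\begin{proof}
A witness for $\sigma_L$ together with $L$ is a witness for $\sigma$. A witness for $(X,\emptyset,i,j)$ is also a witness for $\sigma$.

Conversely, let $\F'$ be an inclusion-minimal witness for $\sigma$. It is nonempty, and each of its lines meets $X$. For every $L\in\F'$, the tuple $\sigma_L$ is a state with witness $\F'\setminus\{L\}$. If $Y=\emptyset$, or if some line of $\F'$ meets $Y$, then one of these states is a successor of $\sigma$. Otherwise $\F'$ covers no point of $Y$, so it is a witness for the successor $(X,\emptyset,i,j)$.
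\end{proof}

It remains to count the states that can arise.

\begin{theorem}\label{thm:fpt}
\RB\ can be solved in time $(k_\ell+1)^{6k_\ell}(k_r+1)^{k_\ell}N^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Write $k=k_\ell$ and apply Lemma~\ref{lem:blue}, so that $b+1\le(k+1)^2$. The solutions are the witnesses for $\sigma_0=(B,\emptyset,k,k_r)$. Passing to a successor either lowers $i$, or keeps $i$ and empties a nonempty $Y$, so every sequence of successors is finite. States with $X=\emptyset$ have the empty witness. By Lemma~\ref{lem:rec}, a solution exists exactly when a state with $X=\emptyset$ can be reached from $\sigma_0$. We test this by a graph search that stores the visited states and expands each of them once, in polynomial time per state.

We count the reachable states one coordinate at a time.
\begin{itemize}
\item The set $X$ arises from $B$ by removing the points of at most $k$ lines. By Observation~\ref{obs}(a), it has at most $(b^2+1)^k$ possible values.
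\item A nonempty $Y$ consists of the red points on the at most $k$ lines picked since $Y$ was last empty. There are $\ell$ choices for the first of these lines. Each later one contains a blue point and one of the at most $k_r$ red points on the earlier ones, which leaves at most $bk_r$ choices by Observation~\ref{obs}(b). So $Y$ has at most $1+\ell(bk_r+1)^k$ possible values.
\item The pair $(i,j)$ has $N^{\Oh(1)}$ possible values, by~\eqref{eq:cap}.
\end{itemize}
Since $(b^2+1)(bk_r+1)\le(b+1)^3(k_r+1)\le(k+1)^6(k_r+1)$, the bound follows.
\end{proof}

\subsection{Kernelization for $k_\ell+k_r+b$}\label{sec:nokernel}

We feed a disjoint union of graphs into Lemma~\ref{lem:clique}. Composing instances by disjoint union goes back to Bodlaender et al.~\cite{BDFH}.

\begin{theorem}\label{thm:nokernel}
If \RB\ has a polynomial kernel for the parameter $k_\ell+k_r+b$, then $\coNP\subseteq\NPpoly$.
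\end{theorem}

\begin{proof}
Take any list of formulas, each of length at most $s$. By Proposition~\ref{prop:hard}, we can turn each into an equivalent \MCC\ instance with $s^{\Oh(1)}$ vertices. Adding a vertex of a new color that is adjacent to all other vertices preserves the answer, so we may assume that all the instances have the same number $k$ of colors.

Their disjoint union has a multicolored clique exactly when some formula is satisfiable. Both $k$ and the maximum degree of the union are $s^{\Oh(1)}$, however long the list is. Lemma~\ref{lem:clique} now gives an equivalent instance of \RB\ with $k_\ell+k_r+b=s^{\Oh(1)}$. A polynomial kernel shrinks it to $s^{\Oh(1)}$ bits, and Proposition~\ref{prop:FS} applies.
\end{proof}

\section{Multivariate complexity: Proof of Theorem~\ref{thm:main}}

One more kernel is needed, and it follows from the kernel for $\ell$.

\begin{theorem}\label{thm:kr}
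\RB\ has a polynomial kernel for the parameter $k_\ell+r$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:blue}, and output a fixed \textsc{No}-instance if it answers \textsc{No}. Otherwise $|U|\le r+k_\ell(k_\ell+1)$, and $\ell\le|U|^2+1$ by Observation~\ref{obs}(a). Now apply Theorem~\ref{thm:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithms and kernels carry over to larger parameter sets, and lower bounds carry over to smaller ones. By~\eqref{eq:cap}, an algorithm or kernel also remains valid when the parameter $k_\ell$ is replaced by $b$, or $k_r$ by $r$.

If $\ell\in\Gamma'$, then Theorem~\ref{thm:ell} gives both an FPT algorithm and a polynomial kernel. If $\Gamma'\subseteq\{r,k_r\}$, then by Theorem~\ref{thm:np} an FPT algorithm or a polynomial kernel would give $\textup{P}=\textup{NP}$, which contradicts each of the two assumptions.

Every other $\Gamma'$ omits $\ell$ and contains $k_\ell$ or $b$. There are three cases.
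\begin{center}
\begin{tabular}{l|l|l}
 & FPT & Polynomial kernel\\ \hline
$r\in\Gamma'$ & yes (Theorem~\ref{thm:fpt}) & yes (Theorem~\ref{thm:kr})\\
$r\notin\Gamma'$, $k_r\in\Gamma'$ & yes (Theorem~\ref{thm:fpt}) & no (Theorem~\ref{thm:nokernel})\\
$r\notin\Gamma'$, $k_r\notin\Gamma'$ & no (Theorem~\ref{thm:w1}) & no (Theorem~\ref{thm:nokernel})
\end{tabular}
\end{center}
So the problem fails to be FPT exactly for the subsets of $\{r,k_r\}$ and of $\{k_\ell,b\}$. It has a polynomial kernel exactly for the supersets of $\{\ell\}$, $\{k_\ell,r\}$ and $\{b,r\}$.
\end{proof}

\section{Conclusion}

We have derived both dichotomies for \RB\ from one recurrence, one reduction rule, one table of point types and one drawing. The further results of~\cite{AKS}, on hyperplanes, on restricted families such as two-point lines, on general set systems and on the variant with no budget $k_\ell$, are separate from Theorem~\ref{thm:main} and are not reproved here.

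The shorter argument loses nothing in the form of the running time. Since $(k_r+1)^{k_\ell}\le k_\ell!\,e^{k_r+1}$, Theorem~\ref{thm:fpt} gives time $k_\ell^{\Oh(k_\ell)}2^{\Oh(k_r)}N^{\Oh(1)}$, whereas the bound stated in~\cite{AKS} is $k_\ell^{\Oh(k_\ell)}k_r^{\Oh(k_r)}N^{\Oh(1)}$. (A tighter count of the tuples enumerated there would give the same improvement.) In particular, the dependence $k_\ell^{\Oh(k_\ell)}k_r^{o(k_r)}$, which the conclusion of~\cite{AKS} proposes to rule out, is attainable. We do not settle the companion question of whether $k_\ell^{o(k_\ell)}k_r^{\Oh(k_r)}$ is attainable.

\begin{thebibliography}{11}

\bibitem{AA}
V.~P. Abidha and P.~Ashok.
Red blue set cover problem on axis-parallel hyperplanes and other objects.
arXiv:2209.06661, 2022.

\bibitem{AKS}
P.~Ashok, S.~Kolay, and S.~Saurabh.
Multivariate complexity analysis of geometric Red Blue Set Cover.
\emph{Algorithmica}, 79(3):667--697, 2017.
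Statements and numbering are quoted from arXiv:1511.07642.

\bibitem{BDFH}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin.
On problems without polynomial kernels.
\emph{J. Comput. Syst. Sci.}, 75(8):423--434, 2009.

\bibitem{CDKM}
R.~D. Carr, S.~Doddi, G.~Konjevod, and M.~V. Marathe.
On the red-blue set cover problem.
In \emph{SODA}, pages 345--353, 2000.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DLS}
M.~Dom, D.~Lokshtanov, and S.~Saurabh.
Kernelization lower bounds through colors and IDs.
\emph{ACM Trans. Algorithms}, 11(2):13:1--13:20, 2014.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. Syst. Sci.}, 77(1):91--106, 2011.

\bibitem{Karp}
R.~M. Karp.
Reducibility among combinatorial problems.
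In \emph{Complexity of Computer Computations}, pages 85--103, 1972.

\bibitem{KPR}
S.~Kratsch, G.~Philip, and S.~Ray.
Point line cover: The easy kernel is essentially tight.
In \emph{SODA}, pages 1596--1606, 2014. arXiv:1307.2521.

\bibitem{LM}
S.~Langerman and P.~Morin.
Covering things with things.
\emph{Discrete Comput. Geom.}, 33(4):717--729, 2005.

\bibitem{MNP}
R.~R. Madireddy, S.~C. Nandy, and S.~Pandit.
On the geometric red-blue set cover problem.
In \emph{WALCOM}, 2021.

\end{thebibliography}

\end{document}
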